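\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Ricci Flow on a Single Torus Approximates\\ All Reaction--Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper examines the conjecture of Ivancevic and Ivancevic that the Ricci flow can model every reaction--diffusion process. We prove an approximate form of it on finite time intervals. Any such system on the torus $\T^d$, whatever its number of components, diffusion matrix and smooth kinetics, is reproduced to any accuracy in $C^k$ by the Riemannian Ricci flow on $\T^{d+1}$. The initial concentrations enter the metric pointwise and affinely, and the later concentrations are Fourier coefficients of one metric component. The dimension $d+1$ is optimal for models of this kind. We also show that the exact form of the conjecture fails on closed manifolds, and that the time interval must be finite for flows with uniform bounds.
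\end{abstract}

\section{Introduction}

A \textit{reaction--diffusion system} for $n$ concentrations $u=(u_1,\dots,u_n)$ has the form
\begin{equation}
\partial_t u=\mathbf D\Delta u+\mathbf R(u), \label{RD}
\end{equation}
with a diffusion matrix $\mathbf D$ and kinetics $\mathbf R$. Its solutions include Turing patterns, spiral waves and chemical oscillations. Since $\mathbf D$ and $\mathbf R$ are free, the class is very rich; it even contains a system which simulates every Turing machine \cite{Cotler}.

By contrast, Hamilton's \textit{Ricci flow} \cite{Ham82},
\begin{equation}
\partial_t g=-2\Ric(g), \label{RF}
\end{equation}
is one equation with no adjustable coefficients. Ivancevic and Ivancevic \cite{II} observed its formal resemblance to (\ref{RD}). They conjectured that every reaction--diffusion process can be modelled by (\ref{RF}), coupled to Perelman's equation
\begin{equation}
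\partial_t f=-\Delta f-R+|\nabla f|^2, \label{conj}
\end{equation}
where $R$ is the scalar curvature. Their support for this is a comparison of equations, and no map between solutions is given. We know of no later work that supplies one.

We use the following notion of a model. Let $\T^d=(\R/2\pi\mathbb Z)^d$, and let $M=\T^d\times\T^1$ have coordinates $(x,\theta)$. We ask that the diagram
\[
\begin{array}{ccc}
u & \longrightarrow & g_u(0)\\
\text{\small reaction--diffusion}\ \downarrow & & \downarrow\ \text{\small Ricci flow}\\
S(u,t) & \longleftarrow & g_u(t)
\end{array}
\]
commute up to a small error, with:
\begin{itemize}
\item the \emph{solution map} $S$, which sends initial concentrations $u$ to their values at time $t$;
\item the pointwise affine \emph{encoding}
\begin{equation}
g_u(0)=P_0+\sum_{a=1}^n u_a(x)P_a, \label{enc}
\end{equation}
where the symmetric 2--tensors $P_0,\dots,P_n$ on $M$ do not depend on $u$; and
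\item the linear \emph{readout}
\begin{equation}
\rho_a(g)(x)=\frac1{2\pi}\int_0^{2\pi}g_{\theta\theta}(x,\theta)\cos(a\theta)\,d\theta,\qquad a=1,\dots,n, \label{read}
\end{equation}
which does not depend on the system, the time or the accuracy.
\end{itemize}
Both (\ref{enc}) and (\ref{read}) act separately over each point $x$. All spatial coupling and all nonlinearity must therefore come from the Ricci flow.

\begin{theorem}\label{main}
Let $d,n\ge1$, $k\ge0$ and $T>0$. Let $K\subset C^\infty(\T^d,\R^n)$ be compact, and let $S:K\times[0,T]\to C^k(\T^d,\R^n)$ be continuous, with $S(u,0)=u$. For every $\eta>0$ there are smooth tensors $P_0,\dots,P_n$ on $\T^{d+1}$ and a number $L\geq1$ with the following property. For each $u\in K$, the tensor (\ref{enc}) is a Riemannian metric, its Ricci flow $g_u(t)$ exists on $[0,T]$, and
\[
\|\rho_a(g_u(t))-S_a(u,t)\|_{C^k(\T^d)}\le\eta\qquad(1\le a\le n,\ 0\le t\le T).
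\]
Moreover, $|\Rm|\le\eta$ and $|g_u(t)-g_*|_{g_*}\le\eta$, where $g_*=|dx|^2+L^2d\theta^2$.
\end{theorem}

Thus the Ricci flow on the 2--torus approximates all systems in one space dimension, and the Ricci flow on the 3--torus approximates all planar systems. The circle factor cannot be omitted. On $\T^d$ itself, encoding followed by a pointwise linear readout is, at each $x$, an affine map of $\R^n$ of rank at most $d(d+1)/2$. For larger $n$, such a map cannot approximate the identity on the unit cube.

As a simple example, take
\[
g_u(0)=|dx|^2+(L^2+2u(x)\cos\theta)\,d\theta^2 .
\]
As $L\to\infty$, the linearized flow dominates, and $\rho_1(g_u(t))$ tends to the solution $e^{t\Delta}u$ of the heat equation. To obtain kinetics and unequal diffusion, we add further waves in $\theta$ whose nonlinear interactions fall on the frequencies $1,\dots,n$.

The closest earlier results concern other equations. Tao \cite{Tao} embedded all norm--preserving quadratic ODEs in the Euler equations, and Torres de Lizaur \cite{Torres} deduced that any flow on a closed manifold embeds there after a small perturbation; see the survey \cite{GMP}. Those embeddings hold for all time, but the modelled system is finite--dimensional and the manifold depends on it. The use of the Stone--Weierstrass theorem for multilinear expansions is familiar from Volterra series \cite{Boyd}, and nonlinear waves have been proposed as universal approximators in \cite{Marcucci}. We also borrow complex null frequencies \cite{Calderon} and multiple linearization \cite{KLU} from inverse problems. The reduction of the Ricci flow of a pp--wave to a heat equation is known (see, e.g., \cite{Tassotti}). Our new step is to reach these Lorentzian solutions from Riemannian ones by analytic continuation, and to use them to show that the multilinear terms of the Ricci flow span a dense set.

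In this paper we first check that Theorem \ref{main} covers the usual systems (Section \ref{sys}), and then prove it (Section \ref{near}). Section \ref{diss} shows that neither the error nor the finite time interval can simply be removed.

\section{Reaction--diffusion systems and their solution maps}\label{sys}

\subsection{Multi--component systems}

Let $\mathbf R$ be smooth, and let $\mathbf D$ be a real matrix with $\mathbf D+\mathbf D^{\mathsf T}\ge0$. Let $K$ be a compact set of smooth initial data whose solutions of (\ref{RD}) remain smooth on $[0,T]$. For an integer $s>k+d/2$, the operators $e^{t\mathbf D\Delta}$ form a contraction semigroup on $H^s(\T^d)$, and $u\mapsto\mathbf R(u)$ is Lipschitz on bounded subsets of $H^s$. By Duhamel's formula and Gronwall's inequality, $S$ is continuous into $H^s\subset C^k$. So Theorem \ref{main} applies.

This covers unequal, cross and degenerate diffusion. In particular it covers the Fisher, Brusselator, FitzHugh--Nagumo, Barkley, Oregonator and complex Ginzburg--Landau systems reviewed in \cite{II}. The kinetics need only be smooth near the values taken by the solutions, as in the Gierer--Meinhardt system.

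\subsection{Other equations and bounded domains}

The same argument applies to the Swift--Hohenberg equation and to neural field equations with smooth data. For a smooth bounded domain $\Omega$, rescaled to lie in $\T^d$, suppose that a boundary value problem has a solution map $S$ which is continuous into $C^k(\overline\Omega)$. We then apply Theorem \ref{main} to $u+E(S(u,t)-u|_\Omega)$, where $E:C^k(\overline\Omega)\to C^k(\T^d)$ is a bounded extension operator.

\subsection{A 2--component oscillator}

The Ginzburg--Landau system
\begin{equation}
\partial_tu=\Delta u+(1-|u|^2)u+|u|^2(u_2,-u_1) \label{GL}
\end{equation}
has the periodic solution $u=(\cos t,-\sin t)$. It will be our test case in Section \ref{diss}.

\section{Evolution near a flat metric under the Ricci flow}\label{near}

We work on $\T^d\times\R$, with coordinates $(x,z)$ and Euclidean metric $\delta$. Later we put $z=L\theta$. Let
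\[
\cB=C\big(K\times[0,T];\,C^k(\T^d,\C)\big),
\]
a Banach space under the supremum norm.

\subsection{Formal flows and their responses}

A \emph{background} is a constant, invertible, complex symmetric matrix $\gamma$ of size $d+1$. The Ricci tensor is a rational expression in a metric and its derivatives, so it has an expansion
\[
-2\Ric(\gamma+h)=\cL h+\sum_{m\ge2}N_m(h,\dots,h).
\]
Here $\cL$ and the $m$--linear $N_m$ are differential operators with constant coefficients, holomorphic in $\gamma$. The usual identities of Riemannian geometry are algebraic, and remain valid for such complex expansions.

A \emph{formal flow} is a power series $\gamma+O(\zeta)$ in indeterminates $\zeta$ which satisfies (\ref{RF}) term by term. Its coefficients are required to be finite sums of tensors $A(x,t)e^{i\kappa z}$, with $A$ smooth and $\kappa\in\C$. Each Fourier mode of each coefficient obeys a linear ODE forced by terms of lower order. Hence a formal flow is determined by its initial value.

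On the mode $e^{i(\xi\cdot x+\kappa z)}$, put $p=(\xi,\kappa)$ and $|p|_\gamma^2=\gamma^{ij}p_ip_j$. By (\ref{var}) in the Appendix, $\cL h=\Delta_\gamma h-\Lie_Z\gamma$ for a vector field $Z=Z(h)$. Since $\cL$ annihilates every $\Lie_Z\gamma$, we have $\cL^2=\Delta_\gamma\cL$, and so
\begin{equation}
e^{t\cL(p)}=I+\cL(p)\int_0^te^{-s|p|_\gamma^2}\,ds. \label{prop}
\end{equation}
Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, where $x'$ is absent if $d=1$. We use two settings:
\begin{itemize}
\item[(A)] $\gamma$ lies in the open set $\mathcal G$ on which $\operatorname{Re}(\gamma^{ij})_{i,j\le d}$ is positive definite, and $\kappa\in\C$;
\item[(B)] $|p|_\gamma^2=\tau\xi_1^2+\beta|\xi'|^2+2\xi_1\kappa$, with $0\le\tau\le1$ and fixed $\beta>0$, and $\kappa\in i\R$.
\end{itemize}
For $\tau>0$, (B) is a special case of (A). The real part of $|p|^2_\gamma$ is bounded below in $\xi$, locally uniformly in $(\gamma,\kappa)$ in (A) and uniformly in $\tau$ in (B). So (\ref{prop}) grows at most polynomially in $\xi$, and Duhamel's formula constructs the formal flow from any initial value.

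An \emph{input} is a tensor
\[
h_j=f_j\,A_j(x)\,e^{i\kappa_jz},\qquad f_j\in\{1,u_1,\dots,u_n\},
\]
where $A_j$ is smooth, complex, symmetric and independent of $u$. Let $B_\gamma(h_1,\dots,h_m)$ be the coefficient of $\zeta_1\cdots\zeta_m$ in the formal flow from $\gamma+\sum\zeta_jh_j$. It is symmetric and multilinear, and
\[
B_\gamma(h_1,\dots,h_m)_{zz}=b(u,t)(x)\,e^{i(\kappa_1+\dots+\kappa_m)z}.
\]
We call $b$ the \emph{response} to these inputs. Two facts will be used repeatedly.

\medskip\noindent\textbf{Regularity.} By induction from (\ref{prop}), $b$ is a multilinear Fourier series in the coefficients of the $f_jA_j$. Its multiplier is holomorphic in $(\gamma,\kappa)$, continuous in $t$, and polynomially bounded in the $x$--frequencies, with the uniformity stated above. The Fourier coefficients of $f_jA_j$ decay rapidly, uniformly on $K$. Hence $b\in\cB$, the map $(\gamma,\kappa)\mapsto b$ is holomorphic on $\mathcal G\times\C^m$, and $b$ is continuous in $\tau\in[0,1]$ in (B).

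\medskip\noindent\textbf{Polynomial data.} Let $h(\zeta)$ be a polynomial without constant term whose coefficients are finite sums of inputs. The formal flow from $\gamma+h(\zeta)$ is
\begin{equation}
\gamma+\sum_{m\ge1}\frac1{m!}B_\gamma\big(h(\zeta),\dots,h(\zeta)\big). \label{polar}
\end{equation}
So the $zz$--component at $z=0$ of each of its coefficients of positive degree is a finite sum of responses.

\medskip
Call a list of inputs \emph{admissible} if the $\kappa_j$ are rational and $\sum\kappa_j=0$. Let $\cV\subset\cB$ be the closed complex span of the responses to admissible lists at $\gamma=\delta$. We shall prove that $S_a\in\cV$, and then realize $S_a$ by true Ricci flows.

\subsection{Continuation to Lorentzian backgrounds}

\begin{lemma}\label{cont}
If $b$ is any response in setting {\rm(A)} or {\rm(B)}, and $\chi\in C^\infty(\T^d,\C)$, then $\chi b\in\cV$.
\end{lemma}

\begin{proof}
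We regard responses as holomorphic maps into the Banach space $\cB/\cV$.

\emph{Step 1.} Let $\gamma=\delta$ and $\sum\kappa_j=0$. The class of $b$ is an entire function of $\kappa_1,\dots,\kappa_{m-1}$ which vanishes at rational points. So it vanishes identically.

\emph{Step 2.} Let $\gamma=\delta$, let $\kappa=\sum\kappa_j$ be arbitrary, and put $X=\chi(x)e^{-i\kappa z}\partial_z$. By diffeomorphism invariance, if $g$ is a formal flow, then so is $g+\zeta_0\Lie_Xg$ modulo $\zeta_0^2$. Comparing coefficients gives
\[
\Lie_XB_\delta(h_1,\dots,h_m)=B_\delta(\Lie_X\delta,h_1,\dots,h_m)+\sum_jB_\delta(h_1,\dots,\Lie_Xh_j,\dots,h_m).
\]
Since $Xf_j=0$, every argument on the right is an input. Each list there has total frequency zero, so Step 1 applies. The $zz$--component on the left is
\[
X(be^{i\kappa z})+2(\partial_zX^z)\,be^{i\kappa z}=-i\kappa\chi b .
\]
Hence $\chi b\in\cV$ for $\kappa\ne0$, and by continuity for $\kappa=0$.

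\emph{Step 3.} Let $e$ be a constant symmetric matrix, and expand the formal flow at the background $\delta+se$ in powers of $s$. By uniqueness, the coefficient of $s^r$ in $B_{\delta+se}(h_1,\dots,h_m)$ is $B_\delta(e,\dots,e,h_1,\dots,h_m)/r!$. Constant tensors are inputs, so by Step 2 all Taylor coefficients of $\gamma\mapsto\chi b$ at $\delta$ lie in $\cV$. The set $\mathcal G$ is connected, since the inverses $\gamma^{-1}$ range over a convex open set minus a complex hypersurface. This proves the lemma in (A). Letting $\tau\to0$ proves it in (B).
\end{proof}

\subsection{pp--waves and products of averages}

Write $\langle F\rangle$ for the mean of $F$ over $\T^d$.

\begin{lemma}\label{prod}
Let $m\ge1$ and $F_j=\phi_jf_j$, where $\phi_j\in C^\infty(\T^d,\C)$ and $f_j\in\{1,u_1,\dots,u_n\}$. For every $\chi\in C^\infty(\T^d,\C)$,
\[
\chi(x)\,t^{m'}\prod_{j=1}^m\langle F_j\rangle\in\cV,\qquad\text{where } m'=\begin{cases}m,&d=1,\\ m+1,&d\ge2.\end{cases}
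\]
\end{lemma}

\begin{proof}
Put $w=x_1$, and let $\Delta'$ be the Laplacian in $x'$ (zero if $d=1$). Setting (B) with $\tau=0$ has the Lorentzian background $\gamma=2\,dw\,dz+\beta^{-1}|dx'|^2$. Define
\begin{equation}
g=\gamma+H\,dw^2,\qquad H=-\frac4{\beta^2}\sum_{j=1}^m\zeta_jV_j,\qquad V_j=e^{t\beta\Delta'}F_j. \label{pp}
\end{equation}
This is a pp--wave. By (\ref{ppform}) in the Appendix, it is a formal flow, and its Laplacian is $\Delta_g=\beta\Delta'+2\partial_w\partial_z-H\partial_z^2$. Let $q$ be the formal solution of
\begin{equation}
\partial_tq=\Delta_gq,\qquad q(0)=e^{\beta z/2}. \label{probe}
\end{equation}
We first find $q$ inside a formal flow.

\emph{The case $d=1$.} Here $g$ is static and flat. Put $\hat g=g+\zeta'dz^2$, and consider the formal flow from $(1+\zeta_0e^{\beta z/2})\hat g$. In dimension two it has the form $v\hat g$, with
\[
\partial_tv=\Delta_{\hat g}\log v-R_{\hat g}.
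\]
At $\zeta'=0$ this gives $v=1+\zeta_0q+O(\zeta_0^2)$. The $zz$--component of the flow is $\zeta'v$, so its coefficient of $\zeta'\zeta_0$ is $q$.

\emph{The case $d\ge2$.} Add $4\zeta_0\beta^{-3}e^{\beta z/2}dx_2^2$ to the initial value of (\ref{pp}), and let $h$ be the coefficient of $\zeta_0$ in the resulting formal flow. By Lemma \ref{null} in the Appendix, $\partial_th_{zz}$ solves the heat equation of $g$. Its initial value is $\partial_z^2\tr_gh(0)=e^{\beta z/2}$. Hence $h_{zz}=\int_0^tq\,ds$.

Now write $q=e^{\beta z/2}\psi(x,t)$. Equation (\ref{probe}) becomes
\[
\partial_t\psi=\beta(\Delta'+\partial_w)\psi+\sum_j\zeta_jV_j\psi,\qquad\psi(0)=1.
\]
Let $\psi_\beta$ be the coefficient of $\zeta_1\cdots\zeta_m$ in $\psi$. Both initial values above are polynomial data in setting (B). By (\ref{polar}) and Lemma \ref{cont}, $\cV$ contains $\chi\psi_\beta$ if $d=1$, and $\chi\int_0^t\psi_\beta\,ds$ if $d\ge2$.

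It remains to let $\beta\to\infty$. Duhamel's formula gives
\[
\psi_\beta=\sum_{\pi}\ \sum_{\xi^1,\dots,\xi^m\in\mathbb Z^d}\ \prod_{j=1}^m\widehat F_{\pi(j)}(\xi^j)\;e^{i\Xi^m\cdot x}\,J_\beta,
\]
where $\pi$ runs over permutations, $\Xi^j=\xi^1+\dots+\xi^j$, and, with $s_{m+1}=t$,
\[
J_\beta=\int_{0<s_1<\dots<s_m<t}\exp\Big(-\beta\sum_j\big[s_j|(\xi^j)'|^2+(s_{j+1}-s_j)\big(|(\Xi^j)'|^2-i\Xi^j_1\big)\big]\Big)\,ds.
\]
There are three possibilities.
\begin{itemize}
\item If all $\xi^j$ vanish, then $J_\beta=t^m/m!$.
\item If some $(\xi^j)'\ne0$, the integrand has modulus at most $e^{-\beta s_j}$. So $|J_\beta|\le T^{m-1}/\beta$.
\item Otherwise the integrand is $\exp\big(i\beta(t\,\Xi^m_1-\sum_js_j\xi_1^j)\big)$, with some $\xi^j_1\ne0$. Integrating first in that $s_j$ gives $|J_\beta|\le2T^{m-1}/\beta$.
\end{itemize}
The $\widehat F_j$ decay rapidly, uniformly on $K$. Therefore $\psi_\beta=t^m\prod\langle F_j\rangle+O(1/\beta)$ in $\cB$. Since $\cV$ is closed, the lemma follows.
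\end{proof}

\begin{lemma}\label{dense}
Each component $S_a$ of the map in Theorem \ref{main} belongs to $\cV$.
\end{lemma}

\begin{proof}
In Lemma \ref{prod}, take some $F_j$ of the form $e^{-i\xi\cdot x}u_b$ and the others equal to $1$. This shows that $\chi(x)t^r\Pi(u)\in\cV$ for each monomial $\Pi$ in the Fourier coefficients of $u$ and all sufficiently large $r$. These powers of $t$ span a dense subspace of $\{c\in C[0,T]:c(0)=0\}$. The polynomials in the Fourier coefficients separate points of $K$ and are closed under conjugation. By the Stone--Weierstrass theorem they are dense in $C(K)$.

Hence $\cV$ contains all products $\chi(x)c(t)F(u)$ with $\chi$ smooth, $c$ continuous, $c(0)=0$ and $F\in C(K)$. By a cutoff near $t=0$ and a partition of unity on $K\times[0,T]$, their closed span is the set of all elements of $\cB$ that vanish at $t=0$.

Finally, the single input $u_a\,dz^2$ is admissible, and its response $b$ equals $u_a$ at $t=0$. So both $b$ and $S_a-b$ lie in $\cV$.
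\end{proof}

\subsection{From responses to Riemannian metrics}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dense}, there are finitely many admissible lists $I$, with responses $b_I$ and labels $a(I)\in\{1,\dots,n\}$, such that
\begin{equation}
\Big\|S_a-\sum_{a(I)=a}b_I\Big\|_{\cB}\le\eta/2\qquad(1\le a\le n). \label{approx}
\end{equation}
Scalar coefficients have been absorbed in the inputs. We index all inputs of all lists by $j$, counting repetitions as distinct. We must place them in one real metric so that unwanted interactions stay out of the readout.

\emph{Amplitudes and frequencies.} Let $W$ be a common multiple of the lengths $|I|$, and put $r_j=W/|I|$ for $j\in I$. Let $Q=n(W+1)+1$. To the inputs which are not last in their lists, assign distinct integers $\nu_j$ from $Q,Q^2,Q^3,\dots$. For the last input of $I$, choose $\nu_j$ so that $\sum_{j\in I}\nu_j=a(I)$.

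Let $q_0$ be a common denominator of the $\kappa_j$, and let $L$ be a large multiple of $q_0$. Define
\begin{equation}
h_j^L=f_jA_j(x)\,e^{i(\kappa_j+\nu_j/L)z},\qquad h=\sum_j\varepsilon^{r_j}\big(h_j^L+\overline{h_j^L}\big). \label{data}
\end{equation}
The tensor $h$ is real, pointwise affine in $u$, and $2\pi L$--periodic in $z$. Let $\bar g$ be the formal flow from $\delta+h$, truncated after the order $\varepsilon^W$. It is real, and $\bar g(0)=\delta+h$.

\emph{The terms of frequency $a/L$.} Fix $1\le a\le n$. Consider a term of (\ref{polar}) which uses $h_j^L$ exactly $\alpha_j$ times and its conjugate $\alpha_j'$ times, and put $c_j=\alpha_j-\alpha'_j$. It contributes to the frequency $a/L$ of $\bar g$ only if
\[
\sum_jr_j(\alpha_j+\alpha_j')\le W,\qquad L\sum_jc_j\kappa_j+\sum_jc_j\nu_j=a .
\]
Then $\sum|c_j|\le W$, so $\sum c_j\nu_j$ is bounded independently of $L$. The term $L\sum c_j\kappa_j$ is zero or has modulus at least $L/q_0$. For large $L$ it must be zero.

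Let $c_I$ be the value of $c_j$ at the last input of $I$. The remaining equation reads
\[
\sum_I\ \sum_{j\in I\text{ not last}}(c_j-c_I)\,\nu_j+\Big(\sum_Ic_I\,a(I)-a\Big)=0 .
\]
This is an expansion of zero in distinct powers of $Q$, with integer coefficients of modulus at most $n(W+1)<Q$. All its coefficients vanish, because the lowest nonzero one would be divisible by $Q$. Thus $c_j=c_I$ on $I$, and $\sum c_Ia(I)=a$. In addition,
\[
W\ \ge\ \sum_jr_j(\alpha_j+\alpha'_j)\ \ge\ \sum_jr_j|c_j|\ =\ W\sum_I|c_I| .
\]
Since $a>0$, exactly one $c_I$ is nonzero. It equals $1$, its list has $a(I)=a$, and both inequalities are equalities. So the term uses each input of that list once, and nothing else. Conversely, every list with $a(I)=a$ has this frequency and this order.

The $|I|!$ orderings of a list cancel the factorial in (\ref{polar}). The coefficient of $e^{iaz/L}$ in $\bar g_{zz}$ is therefore exactly
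\begin{equation}
\varepsilon^W\sum_{a(I)=a}b_I^L, \label{coef}
\end{equation}
where $b_I^L$ is the response to $(h_j^L)_{j\in I}$. By continuity in the frequencies, $b_I^L\to b_I$ in $\cB$ as $L\to\infty$.

\emph{The true flow.} The frequencies in (\ref{data}) stay bounded as $L\to\infty$. Hence each derivative of each $\varepsilon$--coefficient of $\bar g$ is bounded independently of $L$ and $u\in K$. By Lemma \ref{stab} in the Appendix, for small $\varepsilon$ the Ricci flow $g(t)$ from $\delta+h$ exists on $[0,T]$. It satisfies $g=\bar g+O(\varepsilon^{W+1})$ in $C^k$ and $|\Rm|=O(\varepsilon)$, uniformly in $L$ and $u$.

Let $g_u(t)$ be the pullback of $g(t)$ to $M$ by $(x,\theta)\mapsto(x,L\theta)$. Its initial value has the form (\ref{enc}), and $(g_u)_{\theta\theta}=L^2g_{zz}$. By (\ref{coef}),
\[
\rho_a(g_u(t))=L^2\varepsilon^W\Big(\operatorname{Re}\sum_{a(I)=a}b_I^L+O(\varepsilon)\Big)\qquad\text{in }C^k(\T^d).
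\]
Choose $\varepsilon=L^{-2/W}$ and take $L$ large. Since $S_a$ is real, (\ref{approx}) gives the required estimate. The bounds on $|\Rm|$ and $|g_u-g_*|_{g_*}$ hold because both quantities are $O(\varepsilon)$.
\end{proof}

Equation (\ref{conj}) does not act back on the metric. Each flow in Theorem \ref{main} can be completed to a solution of (\ref{RF})--(\ref{conj}) by solving the linear equation for $e^{-f}$ backward from time $T$.

\section{Dissipation and the limits of the conjecture}\label{diss}

Theorem \ref{main} allows an error, a finite time interval and a long circle. We now show why restrictions of this kind are needed.

\subsection{Long time intervals}

The next estimate is an elementary consequence of Hamilton's evolution equations $\partial_tR=\Delta R+2|\Ric|^2$ and $\partial_td\mu=-R\,d\mu$.

\begin{theorem}\label{obs}
Let $g(t)$, $0\le t\le T$, with $T\ge1$, be a Ricci flow on a closed $N$--manifold. Suppose that $\Lambda^{-1}g_*\le g(t)\le\Lambda g_*$ for a fixed metric $g_*$, and that $R\le\Lambda$. Let $y(t)$ be the $g_*$--average of $\langle\sigma,g(t)\rangle_{g_*}$, where $\sigma$ is a fixed tensor field with $|\sigma|_{g_*}\le A$. Then
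\[
\int_1^T\dot y^2\,dt\le C(N,\Lambda)\,A^2\,(1+\log T).
\]
\end{theorem}

\begin{proof}
Divide all volume integrals by the volume of $g_*$. The volume $V(t)$ is then at most $V_0=\Lambda^{N/2}$. The maximum principle gives $R\ge-N/(2t)$. Since $\dot V=-\int R\,d\mu$, the positive part of $R$ satisfies
\[
\int_1^T\!\!\int R_+\,d\mu\,dt\le V_0\Big(1+\frac N2\log T\Big).
\]
Next, $\frac d{dt}\int R\,d\mu=\int(2|\Ric|^2-R^2)\,d\mu$ and $R^2\le\Lambda R_++N^2/(4t^2)$. Therefore
\begin{equation}
2\int_1^T\!\!\int|\Ric|^2d\mu\,dt=\Big[\int R\,d\mu\Big]_1^T+\int_1^T\!\!\int R^2d\mu\,dt\le C(N,\Lambda)(1+\log T). \label{L2}
\end{equation}
Finally, (\ref{RF}) and the Cauchy--Schwarz inequality give $\dot y^2\le4A^2\Lambda^{2+N/2}\int|\Ric|^2d\mu$.
\end{proof}

\begin{corollary}
If, in addition, $|y(t)-\cos t|\le1/2$ on $[0,T]$, then
\[
T/\pi-2\le\pi\,C(N,\Lambda)\,A^2(1+\log T).
\]
In particular, no flow which satisfies these bounds for all time can follow the oscillator (\ref{GL}).
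\end{corollary}

\begin{proof}
The interval $[1,T]$ contains at least $T/\pi-2$ intervals $[j\pi,(j+1)\pi]$. On each of them $y$ changes by at least $1$, so each contributes at least $1/\pi$ to $\int\dot y^2dt$.
\end{proof}

For the models of Theorem \ref{main} with $\eta\le1/2$, the $x$--average of $\rho_1$ is such an observable, with $A=L^2$ and $\Lambda$ depending only on $d$. Any such model of (\ref{GL}) thus needs $L^4\ge c\,T/\log T$ for large $T$.

\subsection{Exact models}

The strongest reading of the conjecture asks for an injective map from concentrations to pairs $(g,f)$ which carries solutions to solutions. On closed manifolds this is impossible. The obstruction is a special case of Perelman's theorem on breathers \cite{Perel1}, and it also follows from (\ref{L2}).

Indeed, the periodic orbit of (\ref{GL}) would give a nonconstant periodic solution of (\ref{RF})--(\ref{conj}). Its metric would satisfy (\ref{L2}) for all $T$ with one $\Lambda$, so by periodicity it would be Ricci--flat and static. Then $v=e^{-f}$ would be a periodic solution of $\partial_tv=-\Delta v$. Since $\frac d{dt}\int v^2=2\int|\nabla v|^2$, it too would be static, a contradiction.

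Nor can the approximation error in Theorem \ref{main} be zero for all smooth kinetics. Kotschwar \cite{Kotschwar} proved that a Ricci flow on a closed manifold is real--analytic in time for $t>0$, so the same holds for $\rho_a(g(t))$. Take $n=1$ and a smooth bounded $\mathbf R$ with $\mathbf R(u)=1$ for $u\le1$ and $\mathbf R(u)>1$ for $u>1$. The solution starting from $0$ equals $t$ for $t\le1$ and exceeds $t$ afterwards, so it is not analytic.

\section{Conclusion}

The conjecture of \cite{II} is true as a statement of approximation on finite time intervals. One manifold $\T^{d+1}$ and one readout serve for every reaction--diffusion system on $\T^d$, and the system determines only the tensors in (\ref{enc}) and the length of the circle. The conjecture is false as a statement of exact embedding on closed manifolds.

The positive result does not identify the quadratic terms of the Ricci flow with a given reaction term. The concentrations appear as modulations of relative size $L^{-2}$ on a long circle, and we obtain no upper bound for $L$. We also leave open whether approximation for all time is possible with unbounded geometry or on noncompact manifolds.

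\section{Appendix: curvature formulas and stability}

\subsection{Variations of a pp--wave}

We use the standard formulas (see \cite{Ham82,ChowKnopf})
\begin{equation}
-2\,D\!\Ric_g(h)=\Delta_Lh-\Lie_Zg,\quad Z=\operatorname{div}h-\tfrac12\nabla\tr h,\qquad \partial_t\Ric=\Delta_L\Ric, \label{var}
\end{equation}
the last along the Ricci flow. Here $(\Delta_Lh)_{ij}=\Delta h_{ij}+2R_{iabj}h^{ab}-R_i^ah_{aj}-R_j^ah_{ia}$ is the Lichnerowicz Laplacian.

For $g=2\,dw\,dz+H(w,x')\,dw^2+\beta^{-1}|dx'|^2$, the field $Y=\partial_z$ is parallel and $g(Y,\cdot)=dw$. The classical formulas for these metrics \cite{Brinkmann} are
\begin{equation}
\Ric(g)=-\tfrac\beta2(\Delta'H)\,dw^2,\qquad\Delta_g=\beta\Delta'+2\partial_w\partial_z-H\partial_z^2. \label{ppform}
\end{equation}

\begin{lemma}\label{null}
Let $g$ be the flow (\ref{pp}), and let $\tilde g=g+\zeta_0h+O(\zeta_0^2)$ be a formal flow. Then $q=\partial_th_{zz}$ satisfies $\partial_tq=\Delta_gq$. If $h(0)(Y,\cdot)=0$, then $q(0)=\partial_z^2\tr_gh(0)$.
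\end{lemma}

\begin{proof}
All quantities in the next two displays refer to $\tilde g$. For $F=\Ric(Y,Y)$, equation (\ref{var}) gives
\begin{align*}
(\partial_t-\Delta)F={}&2R_{iabj}Y^iY^j\Ric^{ab}-2|\Ric(Y,\cdot)|^2\\
&-4(\nabla_a\Ric)(\nabla^aY,Y)-2\Ric(\Delta Y,Y)-2\Ric(\nabla_aY,\nabla^aY).
\end{align*}
By (\ref{ppform}) and because $Y$ is parallel for $g$, the tensors
\[
\nabla Y,\quad\Delta Y,\quad\Ric(Y,\cdot),\quad(\nabla\Ric)(Y,\cdot),\quad R_{iabj}Y^i
\]
are all $O(\zeta_0)$. So the last four terms are $O(\zeta_0^2)$. Also $\Ric^{ab}$ is a multiple of $Y^aY^b$ up to $O(\zeta_0)$, and $R_{iabj}Y^iY^a=0$. So the first term is $O(\zeta_0^2)$ too. Since $-2F=\partial_t\tilde g_{zz}=\zeta_0q+O(\zeta_0^2)$, we obtain $\partial_tq=\Delta_gq$.

If $h(Y,\cdot)=0$ at $t=0$, then $(\Delta_Lh)(Y,Y)=0$ and $(\operatorname{div}h)(Y)=0$ there, as $Y$ is parallel. The first formula in (\ref{var}) then gives $q(0)=\partial_z^2\tr_gh(0)$.
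\end{proof}

\subsection{True flows follow formal flows}

\begin{lemma}\label{stab}
Let $\bar g=\delta+\sum_{r=1}^W\varepsilon^rg_r(t)$ be the truncation of a real formal flow, periodic in $z$, such that all space--time derivatives of the $g_r$ are bounded for $0\le t\le T$. For $0<\varepsilon\le\varepsilon_0$, the Ricci flow $g(t)$ from $\bar g(0)$ exists on $[0,T]$, and
\[
\|g(t)-\bar g(t)\|_{C^k}\le C\varepsilon^{W+1},\qquad|\Rm|\le C\varepsilon .
\]
The constants $\varepsilon_0$ and $C$ depend on $d,k,W,T$ and the derivative bounds, but not on the period.
\end{lemma}

\begin{proof}
Lift to $\R^{d+1}$, and let $\|\cdot\|_s$ be the parabolic H\"older norm of order $s$ on $\R^{d+1}\times[0,T]$. Fix $0<\alpha<1$. By Taylor's theorem, $\mathcal E=-2\Ric(\bar g)-\partial_t\bar g$ satisfies $\|\mathcal E\|_{k+\alpha}\le C\varepsilon^{W+1}$.

We use DeTurck's modification \cite{DeTurck}, with $\bar g(t)$ as the reference metric:
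\[
\partial_t\hat g=-2\Ric(\hat g)+\Lie_Z\hat g,\qquad Z^l=\hat g^{ij}\big(\hat\Gamma^l_{ij}-\bar\Gamma^l_{ij}\big).
\]
For $v=\hat g-\bar g$, this reads
\[
\partial_tv-\Delta v=\mathcal N(v)+\mathcal E,\qquad v(0)=0,
\]
where $\Delta$ is Euclidean and $\mathcal N$ is a smooth function of the 2--jets of $\bar g$ and $v$. We have $\mathcal N(0)=0$. By (\ref{var}), the derivative of $\mathcal N$ in $v$ vanishes at $\bar g=\delta$, $v=0$. Hence, for small $v$ and $v'$,
\[
\|\mathcal N(v)-\mathcal N(v')\|_{k+\alpha}\le C\big(\varepsilon+\|v\|_{k+2+\alpha}+\|v'\|_{k+2+\alpha}\big)\|v-v'\|_{k+2+\alpha}.
\]
The Schauder estimate for the Cauchy problem \cite[Ch.~IV]{LSU} states that the solution of $\partial_tv-\Delta v=F$, $v(0)=0$, obeys $\|v\|_{k+2+\alpha}\le C\|F\|_{k+\alpha}$. The contraction principle now gives a periodic solution with $\|v\|_{k+2+\alpha}\le C\varepsilon^{W+1}$. It is smooth by parabolic regularity.

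It follows that $Z=O(\varepsilon^{W+1})$ in $C^{k+1}$. The flow $\varphi_t$ of $-Z$ therefore differs from the identity by $O(\varepsilon^{W+1})$ in $C^{k+1}$. The metric $g=\varphi_t^*\hat g$ solves (\ref{RF}) and satisfies the first estimate. The second holds because $\hat g-\delta=O(\varepsilon)$ in $C^2$. The flow descends to the torus, where it is the unique Ricci flow with its initial value \cite{Ham82}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Boyd} \textsc{S. Boyd and L.O. Chua}, Fading memory and the problem of approximating nonlinear operators with Volterra series, IEEE Trans. Circuits Syst. 32 (1985), pp. 1150--1161.

\bibitem{Brinkmann} \textsc{H.W. Brinkmann}, Einstein spaces which are mapped conformally on each other, Math. Ann. 94 (1925), pp. 119--145.

\bibitem{Calderon} \textsc{A.P. Calder\'on}, On an inverse boundary value problem, in Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro (1980), pp. 65--73.

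\bibitem{ChowKnopf} \textsc{B. Chow and D. Knopf}, The Ricci Flow: An Introduction, AMS, Providence, RI (2004).

\bibitem{Cotler} \textsc{J. Cotler and J. Rubinfien}, Turing's equations are Turing universal, arXiv:2612.19500.

\bibitem{DeTurck} \textsc{D. DeTurck}, Deforming metrics in the direction of their Ricci tensors, J. Diff. Geom. 18 (1983), pp. 157--162.

\bibitem{GMP} \textsc{\'A. Gonz\'alez-Prieto, E. Miranda, and D. Peralta-Salas}, Universality in computable dynamical systems: Old and new, arXiv:2507.10725.

\bibitem{Ham82} \textsc{R.S. Hamilton}, Three-manifolds with positive Ricci curvature, J. Diff. Geom. 17 (1982), pp. 255--306.

\bibitem{II} \textsc{V.G. Ivancevic and T.T. Ivancevic}, Ricci flow and nonlinear reaction--diffusion systems in biology, chemistry, and physics, arXiv:0806.2194.

\bibitem{Kotschwar} \textsc{B. Kotschwar}, Time-analyticity of solutions to the Ricci flow, arXiv:1210.3083.

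\bibitem{KLU} \textsc{Y. Kurylev, M. Lassas, and G. Uhlmann}, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018), pp. 781--857.

\bibitem{LSU} \textsc{O.A. Ladyzhenskaya, V.A. Solonnikov, and N.N. Ural'tseva}, Linear and Quasi-linear Equations of Parabolic Type, AMS, Providence, RI (1968).

\bibitem{Marcucci} \textsc{G. Marcucci, D. Pierangeli, and C. Conti}, Theory of neuromorphic computing by waves: machine learning by rogue waves, dispersive shocks, and solitons, arXiv:1912.07044.

\bibitem{Perel1} \textsc{G. Perelman}, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem{Tao} \textsc{T. Tao}, On the universality of the incompressible Euler equation on compact manifolds, arXiv:1707.07807.

\bibitem{Tassotti} \textsc{N. Tassotti}, Ricci flow of Brinkmann metrics: global existence, Gaussian asymptotics and mass-dependent null focusing, arXiv:2612.47307.

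\bibitem{Torres} \textsc{F. Torres de Lizaur}, Chaos in the incompressible Euler equation on manifolds of high dimension, arXiv:2104.00647.
\end{thebibliography}
\end{document}
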